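\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathfrak{F}}

\begin{document}

\title[Convergence of discrete minimal surfaces]{Cauchy estimates and convergence of discrete minimal surfaces on Delaunay meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weierstrass formula of Lam and Pinkall produces discrete minimal surfaces from triangular meshes. We prove that on Delaunay meshes of size $\varepsilon$ these surfaces and smooth minimal surfaces approximate each other, away from flat points, with the optimal error $O(\varepsilon)$. No condition on angles, vertex degrees or the shortest edge is needed. The main tool is a Cauchy estimate that holds on every single face of a t-embedding, however degenerate the faces are. It implies a pointwise gradient estimate for discrete harmonic functions. With nondegeneracy imposed only next to flat points, we then approximate every compact piece of a nonplanar minimal surface by discrete ones with exactly the same periods, and every triply periodic minimal surface by triply periodic polyhedral minimal surfaces.
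\end{abstract}

\maketitle

\section{Introduction}

Let $z$ be a nonconstant meromorphic function on a Riemann surface $\Sigma$ and let $n:\Sigma\to S^2$ be its stereographic image. A holomorphic quadratic differential $q$ that vanishes to sufficient order at the branch points of $z$ defines a holomorphic null curve
\[
\Phi=\int\big(1-z^2,\ \ii(1+z^2),\ 2z\big)\,\frac{q}{dz},
\]
in general with periods. The surfaces $\Real(e^{\ii\alpha}\Phi)$ are minimal and have Gau{\ss} map $n$. Write $\Phi=X^*+\ii X$ and $H=\langle X,n\rangle$. In the metric pulled back by $n$ we have
\begin{equation}\label{eq:smooth}
\Delta H+2H=0,\qquad X=\nabla H+Hn,\qquad dX^*=n\times dX .
\end{equation}
Conversely, away from the branch points every solution $H$ gives a null curve by these formulas. A point of a minimal surface is thus a first derivative of a solution of a linear equation. Since the Cauchy estimates bound derivatives by values, convergence of solutions implies convergence of surfaces.

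Lam and Pinkall \cite{LP} found a discrete Weierstrass formula for triangular meshes of any combinatorics. In this paper we determine how the resulting surfaces are related to smooth ones. The difficulty is that each vertex of a discrete minimal surface comes from the gradient of a discrete harmonic function on one triangle, and this triangle may be arbitrarily thin or small. We prove three results.

\begin{itemize}
\item If $u$ is harmonic for the cotangent Laplacian of a Delaunay mesh whose circumradii are at most a fixed small multiple of $R$, then
\[
|\nabla u|\le \frac{C}{R}\,\osc_{B_R}u
\]
on every triangle meeting $B_{R/2}$, with a universal constant $C$ (Theorem \ref{thm:gradient}). This follows from a Cauchy estimate for general t-holomorphic functions (Theorem \ref{thm:cauchy}).
\item A bounded discrete minimal surface whose Gau{\ss} map is an unbranched Delaunay mesh of size $\varepsilon$ lies locally within $C\varepsilon$ of a smooth, possibly branched, minimal surface (Theorem \ref{thm:closure}).
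\item Conversely, nonplanar minimal surfaces of any topology are limits of discrete ones with the same periods (Theorem \ref{thm:global}). Away from flat points the Delaunay meshes can be prescribed arbitrarily. Compact surfaces in flat tori are included, with no assumption on their Jacobi fields.
\end{itemize}

Convergence of discrete minimal surfaces is known for the circle pattern construction of Bobenko, Hoffmann and Springborn with square grid combinatorics \cite{BHS}, and for the different model of area minimizing simplicial surfaces \cite{SW}. Uniform convergence of discrete harmonic functions is known on very general meshes \cite{Sk,GJN,BCLR}. Pointwise control of their gradients has required more, for example an isoradial graph with bounded angles \cite{CS}. The closest result is an alternative of Chelkak, Laslier and Russkikh \cite[Section 6]{CLR}: either the gradient obeys the expected bound, or it is exponentially large nearby. They exclude the second case by a nondegeneracy assumption called \textsc{Exp-Fat}. For harmonic functions on Tutte embeddings, Theorem \ref{thm:gradient} shows that the expected bound holds without this assumption.

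Our proof compares a function with a large linear one and counts preimages. This idea goes back to Rad\'o and Kneser. It has been used for circle packings by He and Schramm \cite{HS} and for elliptic equations by Alessandrini and Nesi \cite{AN}.

Throughout, $\osc$ denotes the diameter of the image. Constants $C$ may change from line to line.

\section{A Cauchy estimate for t-holomorphic functions}

We begin with the general framework for linear discrete complex analysis introduced in \cite{KLRR,CLR}. Only its definitions are needed.

\begin{definition}
A \emph{t-embedding} is a locally finite edge-to-edge tiling of a planar region by convex polygons with angles less than $\pi$. The faces are black or white, faces with a common edge have different colors, and the black angles at each interior vertex add up to $\pi$. Folding along the edges gives the \emph{origami map} $O$. It is continuous, an orientation preserving isometry on each white face, and an orientation reversing isometry on each black face.

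Cut the white faces into triangles by diagonals. A complex function $F$ that is constant on each black face and on each white triangle is \emph{t-holomorphic} if there is a continuous function $I$ with
\[
dI=F\,dz+\bar F\,d\bar O .
\]
\end{definition}

\begin{theorem}\label{thm:cauchy}
Suppose a t-embedding covers the closed disk $B$ of radius $3r$ about $z_0$, and that for some $\kappa<1$
\[
|O(z)-O(z')|\le\kappa r\qquad\text{whenever } z,z'\in B,\ |z-z'|=r .
\]
Then every t-holomorphic function satisfies, on each white triangle containing $z_0$,
\[
|F|\le\frac{\osc_B I}{(1-\kappa)r}.
\]
\end{theorem}

\begin{proof}
We count the diagonals as edges. For $c\in\C$ let $I_c=I-cz-\bar c\,\bar O$, the primitive of $F-c$. On a black face $I_c$ is constant or an orientation preserving similarity. On a white face $dO=\eta^2dz$ with $|\eta|=1$, so on each of its triangles
\begin{equation}\label{eq:white}
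dI_c=2\bar\eta\,\Real\big((F-c)\,\eta\,dz\big).
\end{equation}
Hence the whole face is mapped into a line of direction $\bar\eta$, and $I_c$ is constant on two sides of a white triangle only if $F=c$ there.

Call $c$ \emph{large} if $(1-\kappa)|c|r>\osc_B I$. If $c$ is large and $|v-z_0|\le 2r$, then
\[
|I_c(z)-I_c(v)+c(z-v)|<|c|r\qquad\text{for }|z-v|=r .
\]
So the image of this circle winds once around $I_c(v)$. The Jacobian of $I_c$ is nonnegative, and therefore
\begin{equation}\label{eq:once}
\text{almost every point near $I_c(v)$ has exactly one preimage in $B_r(v)$.}
\end{equation}
Note also that each face containing $v$ lies in the open disk $B_r(v)$, because $O$ is an isometry on it.

Suppose the value $c_0$ of $F$ on a white triangle containing $z_0$ is large. We claim that there is a vertex $v\in B_{2r}(z_0)$ incident both to a white triangle $T$ with $F=c_0$ and to an edge $e_0$ on which $I_{c_0}$ is not constant. Otherwise, at each vertex in $B_{2r}(z_0)$ that has one white triangle with $F=c_0$, the function $I_{c_0}$ is constant on all edges, and $F=c_0$ on all white triangles. Every edge lies on a white triangle, so this property passes to neighboring vertices. Then $I_{c_0}$ is constant on $B_r(z_0)$, which contradicts \eqref{eq:once}.

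Take $c$ near $c_0$ such that $I_c$ has distinct values at the vertices in $B_r(v)$. This excludes only finitely many lines and points. By \eqref{eq:white}, the two sides at $v$ of a white triangle are mapped to the same ray or to opposite rays. In the second case call the corner \emph{straight}. As we go around $v$, the direction of the image of an edge turns by the angle of each black corner and by $\pi$ at each straight corner.

Let $e_1,e_2$ be the sides of $T$ at $v$, so that $e_0,e_1,e_2$ are in cyclic order. The direction of the image of $e_0$ does not depend on $c$ near $c_0$. By \eqref{eq:white}, the directions of the images of $e_1$ and $e_2$ can be reversed independently by the choice of $c$. So we can make the number of straight corners odd both between $e_0$ and $e_1$ and between $e_2$ and $e_0$. There are then at least two straight corners.

The side opposite to a straight corner contains in its interior a point where $I_c=I_c(v)$. If this side is a diagonal, the next triangle has a second side with this property. Continuing, we reach a point $v'$ in the interior of an edge of a black face with $I_c(v')=I_c(v)$. Different straight corners lead to different points $v'\in B_r(v)$. Near each $v'$ the black face covers a half disk centered at $I_c(v)$. In addition, the black corners at $v$ cover sectors of total angle $\pi$. These angles add up to at least $3\pi$, which contradicts \eqref{eq:once}.
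\end{proof}

\begin{remark}
The theorem uses the full complex primitive $I$, whereas the alternative in \cite{CLR} uses one real component of it. For harmonic functions one component suffices, as we show next.
\end{remark}

\section{Gradients of discrete harmonic functions}\label{sec:harmonic}

In this section we consider a planar triangular mesh with vertices $x_i\in\C$ that covers a disk $B_R$. Functions on vertices are extended affinely to the triangles. The faces to the left and to the right of the edge from $i$ to $j$ are $ijk$ and $jil$.

Let $\varphi$ be such a piecewise affine function. Assume that it is convex on $B_R$ and that its subdifferential $\partial\varphi(x_i)$ has interior points at each vertex in $B_R$. It defines weights $w_{ij}\ge0$ by
\[
\nabla\varphi_{ijk}-\nabla\varphi_{jil}=\ii\,w_{ij}(x_j-x_i).
\]

\begin{definition}
A real function $u$ is \emph{harmonic} if $\sum_jw_{ij}(u_j-u_i)=0$ at all vertices in $B_R$. Its \emph{conjugate} is the function $\omega$ on faces with $\omega_{ijk}-\omega_{jil}=w_{ij}(u_j-u_i)$.
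\end{definition}

Affine functions are harmonic. On a Delaunay mesh we may take $\varphi_i=|x_i|^2/2$. Then $\nabla\varphi$ is the circumcenter, and the $w_{ij}$ are the cotangent weights. By Maxwell's lifting, every Tutte embedding with convex faces also arises from some $\varphi$, after diagonals of weight zero are added.

\begin{lemma}\label{lem:max}
On a compact region in $B_R$, the function $u$ attains its extreme values on the boundary, and $\omega$ attains them on faces that meet the boundary.
\end{lemma}

\begin{proof}
A maximum of $u$ that is not attained on the boundary is attained at a vertex, and then along all edges of positive weight at that vertex. One of them increases $\Real x$, so we can continue until we reach the boundary. If no face on which $\omega$ is maximal met the boundary, then $u$ would increase strictly along the oriented boundary of the union of these faces. This boundary consists of cycles, so that is impossible.
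\end{proof}

The argument for $\omega$ is combinatorial and also applies to branched meshes.

\begin{theorem}\label{thm:gradient}
For every $\Lambda\ge1$ there is a constant $C$ with the following property. Suppose $R\ge C\varepsilon$, and
\begin{equation}\label{eq:convex}
\langle p-p',x-x'\rangle\ge\Lambda^{-1}|x-x'|^2,\qquad |p-p'|\le\Lambda|x-x'|
\end{equation}
for all $x,x'\in B_R$ with $|x-x'|\ge\varepsilon$ and all $p\in\partial\varphi(x)$, $p'\in\partial\varphi(x')$. Then every harmonic function satisfies
\[
\osc_{B_{R/2}}\omega\le C\osc_{B_R}u,\qquad \sup_{B_{R/2}}|\nabla u|\le\frac CR\osc_{B_R}u .
\]
\end{theorem}

For a Delaunay mesh with circumradii at most $\varepsilon/4$, condition \eqref{eq:convex} holds with $\Lambda=2$.

\begin{proof}
We use the t-embedding associated with $\varphi$, compare \cite{KLRR,BCLR}. For $p\in\partial\varphi(x)$ put
\[
z=x+p,\qquad O=x-p .
\]
As for any convex function, $x$ is a $1$-Lipschitz function of $z$, and the points lying over $B_s(x_0)\subset B_R$ cover $B_s(x_0+p_0)$ for each $p_0\in\partial\varphi(x_0)$. The white faces are translates of the maximal polygons on which $\varphi$ is affine, where $dO=dz$, and of the polygons $\partial\varphi(x_i)$, where $dO=-dz$. Each edge $e=x_j-x_i$ of positive weight gives a black rectangle with sides $e$ and $\ii w_{ij}e$, on which $d\bar O=(\bar e/e)\,dz$. Two rectangles meet at each vertex, so this is a t-embedding.

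If $|x-x'|<\varepsilon$, comparison with a third point gives $|p-p'|\le3\Lambda\varepsilon$. So \eqref{eq:convex} applies whenever $|z-z'|\ge4\Lambda\varepsilon$, and then
\[
|O-O'|^2=|z-z'|^2-4\langle p-p',x-x'\rangle\le\Big(1-\frac{4}{\Lambda(1+\Lambda)^2}\Big)|z-z'|^2 .
\]
Edges in $B_R$ are shorter than $\varepsilon$. The rectangles do not overlap, so
\begin{equation}\label{eq:mass}
\sum_{e\subset B_s(x_0)}w_{ij}|e|^2\le Cs^2\qquad\text{for }s\ge\varepsilon,\ B_s(x_0)\subset B_R.
\end{equation}

Normalize $0\le u\le1$. Let $\chi$ be a cutoff that equals $1$ on $B_{3R/4}$, vanishes outside $B_{7R/8}$ and has $|\nabla\chi|\le C/R$. Testing the equation with $\chi^2u$ gives
\[
\sum w_{ij}(\chi_ju_j-\chi_iu_i)^2=\sum w_{ij}u_iu_j(\chi_j-\chi_i)^2\le C .
\]
Integrate the total variation of $\omega$ along $\partial B_s$ over $5R/8<s<2R/3$. By the Cauchy--Schwarz inequality and \eqref{eq:mass}, the result is at most
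\[
\sum_{e\subset B_{3R/4}}w_{ij}|u_j-u_i|\,|e|\le CR .
\]
So on one of these circles the variation is at most $C$. Lemma \ref{lem:max} gives $\osc_{B_{5R/8}}\omega\le C$.

Assign the value $u_i+\ii\omega_T$ to the vertex $x_i+\nabla\varphi_T$ of the tiling. Triangulate the polygons $\partial\varphi(x_i)$ in any way and extend affinely to a function $I$. This is possible on a rectangle, where $dI=(u_j-u_i)\,dz/e$ by the definition of $\omega$. Then $dI=F\,dz+\bar F\,d\bar O$, with $F=(u_j-u_i)/2e$ on the rectangles, $F=u_z$ on the triangles of the mesh, and $F=\ii\omega_z$ on the remaining ones. Theorem \ref{thm:cauchy} with $r=R/30$ gives $|\nabla u|=2|F|\le C/R$.
\end{proof}

\begin{corollary}
Suppose a sequence of meshes satisfies \eqref{eq:convex} with fixed $\Lambda$ and $\varepsilon\to0$. If harmonic functions on them converge uniformly to a $C^1$ function $U$, then their gradients converge locally uniformly to $\nabla U$.
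\end{corollary}

\begin{proof}
Subtract the first order Taylor polynomial of $U$ at a point. Apply the theorem on a small disk about that point, let $\varepsilon\to0$, and then shrink the disk.
\end{proof}

\begin{example}
Short edges alone do not suffice. On the lattice triangulation generated by the triangle $-t,t,\ii t^3$, the function $\Real x^2$ is harmonic for the cotangent Laplacian. Its gradient on this triangle has length $t^{-1}+t^3$, which is unbounded as $t\to0$.
\end{example}

\section{Discrete minimal surfaces and their support functions}

We now recall the discrete Weierstrass formula and show that it amounts to a Galerkin method for \eqref{eq:smooth}.

\begin{definition}
A \emph{spherical mesh} is an oriented triangular mesh with a map $n$ from its vertices to $S^2$ that sends each face to a positively oriented spherical triangle. For a face $T$ define $m_T\in\R^3$ by $\langle m_T,n_i\rangle=1$ at its three vertices. The mesh is \emph{Delaunay} if $\langle m_{ijk},n_l\rangle\le1$ for each interior edge $ij$, that is, if $n_l$ is not inside the circumcircle of $ijk$. It has \emph{size} $\varepsilon$ if all circumradii are at most $\varepsilon$.
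\end{definition}

The spherical triangles form a surface with a map $n$ to $S^2$, which may branch at vertices. Functions on faces are regarded as piecewise constant functions on this surface. For small $\varepsilon$ we have $|m-n|\le C\varepsilon$.

Let $z_i$ be the stereographic coordinate of $n_i$. A holomorphic quadratic differential in the sense of \cite{LP} is an imaginary function $q$ on interior edges with $\sum_jq_{ij}=0$ and $\sum_jq_{ij}/(z_j-z_i)=0$ at interior vertices. These conditions say that, on the universal cover, there is a map $\FF$ from the faces to $\C^3$ with
\[
\FF_{ijk}-\FF_{jil}=\frac{q_{ij}}{\ii(z_j-z_i)}\big(1-z_iz_j,\ \ii(1+z_iz_j),\ z_i+z_j\big).
\]
With $q_{ij}=\ii\lambda_{ij}(1-\langle n_i,n_j\rangle)$ this formula reads
\begin{equation}\label{eq:null}
\FF_{ijk}-\FF_{jil}=\lambda_{ij}\,(n_j-n_i-\ii\,n_i\times n_j),\qquad\lambda_{ij}\in\R .
\end{equation}

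\begin{definition}
A map $\FF=f+\ii g$ satisfying \eqref{eq:null} is a \emph{discrete null curve} with Gau{\ss} map $n$.
\end{definition}

Here $f$ is the discrete minimal surface of \cite{LP}. Its conjugate $g$ is a polyhedral surface with one planar face of normal $n_i$ for each interior vertex $i$, and the mean curvature of these faces vanishes \cite{Lam}.

Let $\mathcal S$ be the space of continuous functions that have the form $\langle g_T,n\rangle$ on each triangle $T$. Let $\phi_i\in\mathcal S$ be $1$ at vertex $i$ and $0$ at the others. We put
\[
G(h)=\nabla h+hn,\qquad J(h,k)=\int\langle\nabla h,\nabla k\rangle-2hk .
\]
For $h=\langle g,n\rangle\in\mathcal S$ we have $G(h)=g$.

\begin{lemma}\label{lem:galerkin}
On a simply connected mesh, $g$ is the imaginary part of a discrete null curve if and only if $h=\langle g,n\rangle$ lies in $\mathcal S$ and $J(h,\phi_i)=0$ at all interior vertices.
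\end{lemma}

\begin{proof}
Continuity of $h$ means $g_{ijk}-g_{jil}=-\lambda_{ij}\,n_i\times n_j$ with real $\lambda_{ij}$. Summing around $i$ shows that $\sum_j\lambda_{ij}(n_j-n_i)$ is parallel to $n_i$. So $f$ exists if and only if $\sum_j\lambda_{ij}(1-\cos d_{ij})=0$, where $d_{ij}$ is the length of the edge. Inside the triangles $\Delta h+2h=0$. Across the edge $ij$ the normal derivative of $h$ jumps by $-\lambda_{ij}\sin d_{ij}$, and the integral of $\phi_i$ over this edge is $\tan(d_{ij}/2)$. Hence $J(h,\phi_i)=\sum_j\lambda_{ij}(1-\cos d_{ij})$.
\end{proof}

We call $h\in\mathcal S$ a \emph{discrete solution} on a set if $J(h,\phi_i)=0$ at the vertices in that set.

For a unit vector $a$, the \emph{gnomonic chart} is $x=n/\langle a,n\rangle$. It maps spherical triangles to planar ones. In this chart we represent $h$ by $u=h/\langle a,n\rangle$, so that $\mathcal S$ becomes the space of piecewise affine functions. Within distance $1$ of $a$, the quantity $|G(h)|$ is comparable to $|u|+|\nabla u|$, and $|dG(h)|$ is comparable to $|D^2u|$.

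\begin{lemma}\label{lem:chart}
Let $\FF=f+\ii g$ be a discrete null curve on a Delaunay mesh of size $\varepsilon$, and put $b=f-m\times g$. In a gnomonic chart, $u=\langle g,x\rangle$ is harmonic with respect to the locally convex function $\varphi=\langle m,x\rangle$, and its conjugate is $\langle a,b\rangle$. On unbranched disks within distance $1$ of $a$, condition \eqref{eq:convex} holds with a universal $\Lambda$ and with $C\varepsilon$ in place of $\varepsilon$.
\end{lemma}

\begin{proof}
The function $\varphi$ interpolates $|x|$, which is smooth and uniformly convex on bounded parts of the plane $\langle a,x\rangle=1$. Convexity of $\varphi$ across the edges is the Delaunay condition. The tangent plane of $|x|$ at a vertex lies strictly below $\varphi$ at all its neighbors, so the subdifferential has interior points. Condition \eqref{eq:convex} follows from $|m-n|\le C\varepsilon$.

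Write $[\,\cdot\,]$ for the jump from $jil$ to $ijk$. The vector $[m]$ is orthogonal to $x_i$ and $x_j$, and projecting it to the plane shows that $[m]=w_{ij}\,x_i\times x_j$. By \eqref{eq:null} we have $[f]=m\times[g]$, with $m$ taken on either side. Therefore
\begin{equation}\label{eq:flux}
[b]=-[m]\times g=w_{ij}(u_jx_i-u_ix_j).
\end{equation}
So $\langle a,[b]\rangle=w_{ij}(u_j-u_i)$. Summing around $i$ shows that $u$ is harmonic.
\end{proof}

\section{Local approximation}

In this section the mesh is Delaunay of size $\varepsilon$. A \emph{cap} is a disk $B_r$ with $r\le1/2$ that is covered by the mesh and is mapped by $n$ isometrically onto a spherical cap. We write $\|h\|_0$ for the $L^2$ norm and $\|h\|_1=\|G(h)\|_0$ for the $H^1$ norm. We combine Theorem \ref{thm:gradient} with the methods of Nitsche and Schatz \cite{NS}, in which it takes over the role of the usual inverse inequalities.

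\subsection{Interpolation}

Let $\Pi$ denote interpolation at the vertices. On a planar triangle of circumradius $\rho$ we have $|\nabla(\psi-\Pi\psi)|\le C\rho\sup|D^2\psi|$, compare \cite{KT}. Indeed, let $\ell$ be the longest side and $\gamma$ the opposite angle. The derivatives along the two other sides have errors at most $\ell\sup|D^2\psi|$, and $\ell/\sin\gamma=2\rho$.

In a gnomonic chart our triangles are inscribed in ellipses of size $O(\varepsilon)$ with bounded ratio of axes, so $\rho\le C\varepsilon$. Thus on each triangle $T$
\begin{equation}\label{eq:interp}
|G(H-\Pi H)|\le C\varepsilon\sup_T|dG(H)| .
\end{equation}
An affine function satisfies $|T|\sup_Tu^2\le C\int_Tu^2$. So for $h\in\mathcal S$ and a function $\chi$ with $|\nabla^j\chi|\le Cr^{-j}$ for $j\le2$ we get
\begin{equation}\label{eq:super}
\|\chi h-\Pi(\chi h)\|_{1,T}\le C\frac\varepsilon r\Big(\|h\|_{1,T}+\frac1r\|h\|_{0,T}\Big).
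\end{equation}
A rough function $\psi$ on the plane is first mollified at scale $\varepsilon$ and then interpolated. On each triangle the second derivatives of the mollified function are bounded by averages of $|D^2\psi|$ over disks of radius $C\varepsilon$. Hence the resulting function $\psi'$ satisfies
\begin{equation}\label{eq:rough}
\|\nabla(\psi-\psi')\|_{L^p}\le C\varepsilon\|D^2\psi\|_{L^p},\qquad p=1,2 .
\end{equation}
For $p=1$ we may allow $D^2\psi$ to be a finite measure.

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:mean}
There is a universal constant $C_0$ such that every discrete solution $h$ on a cap $B_r(x)$ with $r\ge C_0\varepsilon$ satisfies
\begin{align}
|G(h)(x)|&\le Cr^{-1}\|h\|_{1,B_r},\label{eq:mean1}\\
|G(h)(x)|&\le Cr^{-2}\big(\|h\|_{0,B_r}+\varepsilon\|h\|_{1,B_r}\big).\label{eq:mean2}
\end{align}
\end{lemma}

\begin{proof}
Use the gnomonic chart centered at $x$. By Fubini's theorem, on some circle of radius between $r/2$ and $r$ we have $\osc u\le C\|\nabla u\|_0$ and $|u|\le C(\|\nabla u\|_0+r^{-1}\|u\|_0)$. By Lemma \ref{lem:max} the same bounds hold inside the circle. Theorem \ref{thm:gradient} gives \eqref{eq:mean1}.

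Let $\chi$ be a cutoff that equals $1$ on $B_{r/2}$ and vanishes outside $B_{3r/4}$. From $J(h,\Pi(\chi^2h))=0$ and \eqref{eq:super} we obtain
\[
\|h\|_{1,B_{r/2}}^2\le Cr^{-2}\|h\|_{0,B_r}^2+C\frac\varepsilon r\|h\|_{1,B_r}^2 .
\]
Applying this twice and then using \eqref{eq:mean1} on $B_{r/4}$ gives \eqref{eq:mean2}.
\end{proof}

\begin{lemma}\label{lem:interior}
Let $h$ be a discrete solution and $H$ a smooth solution of $\Delta H+2H=0$ on a cap $B_r(x)$ with $r\ge C\varepsilon$. Then $g=G(h)$ and $X=G(H)$ satisfy
\[
|g(x)-X(x)|\le C\varepsilon\sup_{B_r}|dX|+Cr^{-2}\big(\|h-H\|_{0,B_r}+\varepsilon\|h-H\|_{1,B_r}\big).
\]
\end{lemma}

\begin{proof}
Put $A=\sup_{B_r}|dX|$ and use the gnomonic chart with $a=n(x)$. If one of its arguments has compact support, $J$ takes the form $\int\langle a,n\rangle^2\langle\nabla u,\nabla v\rangle$, computed in the spherical metric. Let $U$ represent $H$. For $2C_0\varepsilon\le s\le r/2$ let $u_s$ be the piecewise affine function that is closest to $U$ for this form on $B_s$ and has the same mean. It represents a discrete solution $h_s$ on $B_{s/2}$. By \eqref{eq:interp}, $\|\nabla(u_s-U)\|_{0,B_s}\le C\varepsilon sA$.

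Let $\psi$ solve the Neumann problem of this form on $B_s$ with right hand side $u_s-U$. It has an extension with $\|D^2\psi\|_{0,B_{2s}}\le C\|u_s-U\|_{0,B_s}$, where $C$ is independent of $s$ by scaling. Test its equation with $u_s-U$, which is orthogonal to $\psi'$, and use \eqref{eq:rough}. This gives $\|u_s-U\|_0\le C\varepsilon\|\nabla(u_s-U)\|_0$. Hence
\[
\|h_s-H\|_{0,B_s}+\varepsilon\|h_s-H\|_{1,B_s}\le C\varepsilon^2sA .
\]

By \eqref{eq:mean2} we have $|G(h_s-h_{2s})(x)|\le C\varepsilon^2A/s$. The sum of these terms over the radii $s=2^{-j}r\ge2C_0\varepsilon$ is at most $C\varepsilon A$. For the smallest radius, apply \eqref{eq:mean1} to the discrete solution $h_s-\langle X(x),n\rangle$. This gives $|G(h_s)(x)-X(x)|\le C\varepsilon A$. For the largest radius, apply \eqref{eq:mean2} to $h-h_{r/2}$. Adding the three bounds proves the lemma.
\end{proof}

The real part of a null curve is controlled by its imaginary part.

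\begin{lemma}\label{lem:conjugate}
Let $f+\ii g$ be a discrete null curve and $X^*+\ii X$ a smooth one on a cap $B_r$ with $r\ge C\varepsilon$. Suppose $|X|+|dX|\le1$ and $|g-X|\le\delta$, where $\delta\ge\varepsilon$. Then $\osc_{B_{r/2}}(f-X^*)\le C\delta$.
\end{lemma}

\begin{proof}
It suffices to bound the oscillation of
\[
Z=f-X^*-m\times(g-X)=b-X^*+m\times X .
\]
Inside the triangles $dZ=(m-n)\times dX$. By \eqref{eq:flux}, the jump of $Z$ across an edge is $-[m]\times(g-X)$. By \eqref{eq:mass}, the total variation of $Z$ on a disk of radius $s=C\varepsilon$ is therefore at most $C\delta s^2$. So the mollification of $Z$ at scale $s$ has Lipschitz constant $C\delta$.

It remains to bound the oscillation of $Z$ on such a disk. Apply the first inequality of Theorem \ref{thm:gradient}, with $R$ comparable to $s$, in three gnomonic charts with uniformly independent centers $a$. By Lemma \ref{lem:chart} this gives $\osc b\le C\varepsilon\sup|g|\le C\delta$. The oscillation of $X^*-m\times X$ on the disk is at most $C\varepsilon$.
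\end{proof}

\begin{theorem}\label{thm:closure}
For every $r\le1/2$ there is a constant $C$ with the following property. Let $\FF=f+\ii g$ be a discrete null curve on a Delaunay mesh of size $\varepsilon\le1/C$. Suppose $|f|\le1$ or $|g|\le1$ on a cap $B_r$. Then there is a holomorphic null curve $\Phi$ with Gau{\ss} map $n$, possibly branched or constant, such that
\[
|\FF-\Phi|\le C\varepsilon\qquad\text{on }B_{r/16}.
\]
\end{theorem}

\begin{proof}
Let $P$ be the position vector of the inscribed polyhedron with flat triangles $n_in_jn_k$. By \eqref{eq:null} the field $f\times P-g$ is continuous, and its differential is $f\times dP$. So if $|f|\le1$, then $|g|\le C$ after a translation. We may thus assume $|g|\le1$.

Let $H$ solve $\Delta H+2H=0$ on $B_{r/2}$ with the boundary values of $h=\langle g,n\rangle$. The form $J$ is coercive on $H^1_0(B_{r/2})$, so $\|h-H\|_1\le C$. By elliptic regularity $|X|+|dX|\le C$ on $B_{r/4}$, where $X=G(H)$.

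Let $\psi\in H^2\cap H^1_0(B_{r/2})$ solve $-\Delta\psi-2\psi=h-H$, and extend it by zero. Its second derivatives are measures of mass at most $C\|h-H\|_0$. Applying \eqref{eq:rough} in a gnomonic chart gives $\psi'\in\mathcal S$, supported in $B_r$, with
\[
\|h-H\|_0^2=J(h,\psi)=J(h,\psi-\psi')\le C\|\psi-\psi'\|_{W^{1,1}}\le C\varepsilon\|h-H\|_0 .
\]
Now Lemma \ref{lem:interior} gives $|g-X|\le C\varepsilon$ on $B_{r/8}$, and Lemma \ref{lem:conjugate} completes the proof.
\end{proof}

\section{Approximation of minimal surfaces with periods}

Let $\Phi=X^*+\ii X$ be a holomorphic null immersion on a connected Riemann surface $\Sigma$, possibly with periods, whose Gau{\ss} map $n$ is not constant. Every oriented nonplanar minimal surface in $\R^3$, or in a quotient by translations, is the real part of such a curve and the imaginary part of another. We give $\Sigma$ the metric pulled back by $n$. Its cone points are the branch points of $n$, that is, the \emph{flat points} of the minimal surface.

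\begin{definition}
A sequence of geodesic Delaunay meshes in $\Sigma$ with sizes $\varepsilon\to0$ is \emph{admissible} if it eventually covers every compact set and satisfies the following condition. For each flat point $p$ and each $A>0$ there is $c>0$ such that, eventually, $p$ is a vertex and each triangle within distance $A\varepsilon$ of $p$ contains a disk of radius $c\varepsilon$.
\end{definition}

Such sequences exist: on larger and larger compact sets, take Delaunay triangulations of maximal $\varepsilon$-separated sets containing the flat points. If there are no flat points, the last condition is empty.

\begin{theorem}\label{thm:global}
Fix an admissible sequence of meshes.

(a) Suppose $\Sigma$ is not compact, and let $K\subset\Sigma$ be compact. For small $\varepsilon$ there are discrete null curves $\FF$ with Gau{\ss} map $n$ on a neighborhood of $K$ that have exactly the periods of $\Phi$ and satisfy $\FF-\Phi\to0$ uniformly on $K$. On compact subsets of $K$ without flat points, $|\FF-\Phi|\le C\varepsilon$.

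(b) Suppose $\Sigma$ is compact. For small $\varepsilon$ there are discrete null curves $\FF=f+\ii g$ with Gau{\ss} map $n$ on the whole mesh such that $g$ has exactly the periods of $X$ and $g-X\to0$ uniformly. Moreover $f\to X^*$ locally uniformly on the universal cover.
\end{theorem}

\begin{proof}
In case (a) enlarge $K$ to a connected smooth subsurface whose complement has no relatively compact component. Choose a compact connected smooth subsurface $\Omega$ with $K$ in its interior and no flat point on its boundary. Take $J$ over $\Omega$ and add the term $\beta\int_{\partial\Omega}hk$ with $\beta>0$. By unique continuation the eigenvalues increase strictly with $\beta$, so we can choose $\beta$ such that the kernel $N$ of $J$ in $H^1(\Omega)$ is zero.

In case (b) put $\Omega=\Sigma$. Then the kernel $N$ has finite dimension and contains the linear functions $\langle a,n\rangle$.

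Near a flat point choose a coordinate $\zeta$ in which the Gau{\ss} map is $\zeta^d$, and let $\rho\asymp|\zeta|^d$ be the distance from this point.

\smallskip
\emph{Step 1: the discrete solution.}
Let $H=\langle X,n\rangle$. Its periods are linear functions, so $H-\Pi H$ is single valued. Near a flat point $|dX|\le C\rho^{1/d-1}$, and
\begin{equation}\label{eq:flat}
|G(H-\Pi H)|\le C\varepsilon\rho^{1/d-1}.
\end{equation}
On triangles not incident to the flat point this follows from \eqref{eq:interp}, since they have distance at least $c\varepsilon$ from it. On incident triangles it follows from their nondegeneracy and $\osc X\le C\varepsilon^{1/d}$. Hence $\|H-\Pi H\|_1\le C\varepsilon$.

We use an argument of Schatz \cite{Sch}. Let $\pi$ be the $L^2$ projection onto $N^\perp$. Suppose $\xi\in N^\perp$ satisfies $J(\xi,\mathcal S)=0$ along our sequence. Smooth functions vanishing near the flat points are dense in $H^1$ and are limits of their interpolants. So every weak limit of $\xi/\|\xi\|_1$ lies in $N\cap N^\perp=0$. By Rellich's theorem, for small $\varepsilon$,
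\begin{equation}\label{eq:schatz}
\|\xi\|_0=o(\|\xi\|_1),\qquad J(\xi,\xi)\ge\tfrac12\|\xi\|_1^2 .
\end{equation}
In particular $J$ is nondegenerate on $\pi\mathcal S$. So there is $h\in\Pi H+\mathcal S$ with $J(h-H,\mathcal S)=0$. It is a discrete solution away from $\partial\Omega$. By Lemma \ref{lem:galerkin} it defines a discrete null curve $f+\ii g$, and $g$ has the periods of $X$.

Write
\[
h=H+k+\xi,\qquad k\in N,\quad \xi\in N^\perp .
\]
In case (a) we have $k=0$. In case (b) we subtract a linear function from $h$ so that $k$ is orthogonal to all linear functions. From $J(\xi,\xi)=J(\xi,\Pi H-H)$ and \eqref{eq:schatz} we get
\begin{equation}\label{eq:error}
\|\xi\|_1\le C\varepsilon,\qquad\|\xi\|_0=o(\varepsilon).
\end{equation}

\smallskip
\emph{Step 2: the Jacobi field $k$ tends to zero.}
Following Montiel and Ros \cite{MR}, consider $Y=G(k)$. Away from the flat points it is a branched minimal surface or constant, hence harmonic. The function $k$ is smooth in $\zeta$, so $Y=O(|\zeta|^{1-d})$. Its flux around a flat point is $\oint n\times dY=-\oint dn\times Y=O(|\zeta|)$ and therefore vanishes. Thus
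\[
Y=\Real\sum_{j=1}^{d-1}c_j\zeta^{-j}+O(\|k\|_0),\qquad c_j\in\C^3 .
\]
If all these coefficients vanish at all flat points, then $Y$ is constant on the compact surface, so $k$ is linear and hence zero. As $N$ has finite dimension, $\|k\|_0\le C\sum|c_j|$. Put
\[
\sigma=\sum|c_j|\,\varepsilon^{-j/d},
\]
summed over all flat points. Then $\|k\|_0\le o(1)\,\sigma$.

In one triangle at each flat point choose a disk $D$ whose radius and distance from that point are comparable to $\varepsilon$. In the coordinate $\varepsilon^{-1/d}\zeta$ it contains a disk of fixed radius in a fixed annulus. A nonzero principal part is not constant on any disk. By compactness, $\sigma$ is therefore bounded by a constant times the sum of $\|k\|_0$ and the root mean square deviations of $Y$ from its means on the disks $D$. But $g=X+Y+G(\xi)$ is constant on each $D$. Consequently
\begin{equation}\label{eq:sigma}
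\sigma\le C\varepsilon^{-1}\sum_D\|\xi\|_{1,D}+o(1).
\end{equation}
By \eqref{eq:error}, $\sigma$ is bounded, so $k\to0$.

Apply Lemma \ref{lem:interior} to $h$ and $H+k$. It shows that $g\to X$ locally uniformly away from $\partial\Omega$ and the flat points. In case (a) the error is $O(\varepsilon)$.

\smallskip
\emph{Step 3: convergence at the flat points.}
Let $W_s$ be the $s$-neighborhood of the flat points. For fixed small $s$ let $\chi\ge0$ be a cutoff that equals $1$ on $W_s$ and vanishes outside $W_{2s}$. Put $\psi=h-\Pi H-\Pi k\in\mathcal S$. The function $\tau=\Pi(\chi\psi)+\Pi k-k$ lies in $\mathcal S+N$, so $J(\xi,\tau)=0$. We can write
\[
\tau=\chi\xi+\chi(H-\Pi H)-(1-\chi)(k-\Pi k)+\big(\Pi(\chi\psi)-\chi\psi\big).
\]
We estimate the last three terms in $H^1$. The second term is at most $C\varepsilon s^\gamma+o(\varepsilon)$ by \eqref{eq:flat}, where $\gamma$ is the least value of $1/d$. The third is $o(\varepsilon)$ by \eqref{eq:interp}, because $k\to0$. The fourth vanishes on triangles where $\chi$ is constant. On the others $\|\psi\|_1=O(\varepsilon)$, so it is $O(\varepsilon^2)$ by \eqref{eq:super}.

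By \eqref{eq:error} we also have $J(\xi,\chi\xi)=\int\chi|\nabla\xi|^2+o(\varepsilon^2)$. It follows that
\begin{equation}\label{eq:local}
\limsup_{\varepsilon\to0}\ \varepsilon^{-2}\|\xi\|_{1,W_s}^2\le Cs^\gamma .
\end{equation}
Since $s$ is arbitrary, \eqref{eq:sigma} gives $\sigma\to0$. So for every fixed $c>0$ we have $Y\to0$ uniformly outside $W_{c\varepsilon}$.

Let $x\in W_{s/2}$. If $\rho(x)\ge2C_0\varepsilon$, put $D_x=B_{C_0\varepsilon}(x)$. Otherwise let $D_x$ be a disk in the triangle containing $x$, with radius and distance from the flat point comparable to $\varepsilon$. In both cases
\[
|g(x)-X(x)|\le C\varepsilon^{-1}\|g-X(x)\|_{0,D_x}\le C\Big(\osc_{D_x}X+\sup_{D_x}|Y|+\varepsilon^{-1}\|\xi\|_{1,W_s}\Big).
\]
In the first case the first inequality is \eqref{eq:mean1}, and in the second it holds because $g$ is constant on $D_x$. Letting $\varepsilon\to0$ and then $s\to0$, we conclude from \eqref{eq:local} and Step 2 that $g\to X$ locally uniformly in the interior of $\Omega$.

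\smallskip
\emph{Step 4: the real part and its periods.}
Normalize $f$ at one point that is not flat, and apply Lemma \ref{lem:conjugate} along chains of caps. Away from the flat points we get $f\to X^*$ locally uniformly, with error $O(\varepsilon)$ in case (a). So $b=f-m\times g$ converges to the continuous function $X^*-n\times X$ on each small circle about a flat point $p$. For $a$ near $n(p)$ the function $\langle a,b\rangle$ obeys the maximum principle inside the circle, by Lemmas \ref{lem:max} and \ref{lem:chart}. Hence $b$ and $f$ converge uniformly near $p$ as well. This proves (b).

In case (a) it remains to remove an error $O(\varepsilon)$ from the real periods. The surface $K$ retracts onto a bouquet of loops $\gamma_l$ whose complement in $\Sigma$ has no relatively compact component. By Bishop's theorem \cite{Bi}, every continuous function on such a set is a uniform limit of holomorphic functions on $\Sigma$.

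We claim that the forms $\mu\,d\Phi$, with $\mu$ holomorphic on $\Sigma$, realize all periods in $\C^3$ on these loops. Otherwise there are $a_l\in\C^3$, not all zero, with $\sum_l\int_{\gamma_l}\mu\,a_l\cdot d\Phi=0$ for all holomorphic $\mu$, hence for all continuous $\mu$. Then $a_l\cdot d\Phi=0$ along $\gamma_l$. Since the Gau{\ss} map is not constant, this forces $a_l=0$, a contradiction.

Choose finitely many such forms whose periods on $K$ are real and form a basis of $\operatorname{Hom}(H_1(K),\R^3)$. The construction above applies to their primitives, because it never used that $\Phi$ is an immersion. The resulting discrete null curves are locally bounded. Their periods on $K$ are real and converge to this basis. Adding to $\FF$ a real linear combination of them with coefficients $O(\varepsilon)$ makes all periods exact.
\end{proof}

\begin{remark}
The order $\varepsilon$ in Theorems \ref{thm:closure} and \ref{thm:global}(a) cannot be improved, since $\FF$ is constant on each triangle. Part (a) approximates the whole associate family. For example, it gives discrete minimal surfaces in the sense of \cite{LP} that converge to the Costa surface on compact sets and have its topology. Part (b) applies to every triply periodic minimal surface, with its lattice of orientation preserving translations. There we close the periods only for the polyhedral surface $g$. We do not claim that the approximating surfaces are embedded.
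\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} G.~Alessandrini and V.~Nesi. Univalent $\sigma$-harmonic mappings. \emph{Arch. Ration. Mech. Anal.} 158, 2001.

\bibitem{BCLR} M.~Basok, D.~Chelkak, B.~Laslier, and M.~Russkikh. Harmonic functions on Tutte embeddings and linearized Monge--Amp\`ere equation. Preprint, 2025.

\bibitem{Bi} E.~Bishop. Subalgebras of functions on a Riemann surface. \emph{Pacific J. Math.} 8, 1958.

\bibitem{BHS} A.~I. Bobenko, T.~Hoffmann, and B.~A. Springborn. Minimal surfaces from circle patterns: geometry from combinatorics. \emph{Ann. of Math.} 164, 2006.

\bibitem{CLR} D.~Chelkak, B.~Laslier, and M.~Russkikh. Dimer model and holomorphic functions on t-embeddings of planar graphs. \emph{Proc. Lond. Math. Soc.} 126, 2023.

\bibitem{CS} D.~Chelkak and S.~Smirnov. Discrete complex analysis on isoradial graphs. \emph{Adv. Math.} 228, 2011.

\bibitem{GJN} O.~Gurel-Gurevich, D.~C. Jerison, and A.~Nachmias. The Dirichlet problem for orthodiagonal maps. \emph{Adv. Math.} 374, 2020.

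\bibitem{HS} Z.-X. He and O.~Schramm. On the convergence of circle packings to the Riemann map. \emph{Invent. Math.} 125, 1996.

\bibitem{KLRR} R.~Kenyon, W.~Y. Lam, S.~Ramassamy, and M.~Russkikh. Dimers and circle patterns. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55, 2022.

\bibitem{KT} K.~Kobayashi and T.~Tsuchiya. A Babu\v{s}ka--Aziz type proof of the circumradius condition. \emph{Japan J. Indust. Appl. Math.} 31, 2014.

\bibitem{Lam} W.~Y. Lam. Discrete minimal surfaces: critical points of the area functional from integrable systems. \emph{Int. Math. Res. Not.}, 2018. arXiv:1510.08788.

\bibitem{LP} W.~Y. Lam and U.~Pinkall. Holomorphic vector fields and quadratic differentials on planar triangular meshes. In \emph{Advances in Discrete Differential Geometry}. Springer, 2016. arXiv:1506.08099.

\bibitem{MR} S.~Montiel and A.~Ros. Schr\"odinger operators associated to a holomorphic map. In \emph{Global Differential Geometry and Global Analysis}, Lecture Notes in Math. 1481. Springer, 1991.

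\bibitem{NS} J.~A. Nitsche and A.~H. Schatz. Interior estimates for Ritz--Galerkin methods. \emph{Math. Comp.} 28, 1974.

\bibitem{Sch} A.~H. Schatz. An observation concerning Ritz--Galerkin methods with indefinite bilinear forms. \emph{Math. Comp.} 28, 1974.

\bibitem{SW} H.~Schumacher and M.~Wardetzky. Variational convergence of discrete minimal surfaces. \emph{Numer. Math.} 141, 2019.

\bibitem{Sk} M.~Skopenkov. The boundary value problem for discrete analytic functions. \emph{Adv. Math.} 240, 2013.

\end{thebibliography}

\end{document}
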